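\documentclass[10pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb,geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}[section]
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{setting}[THM]{Setting}
\numberwithin{equation}{subsection}

\newcommand{\kk}{\Bbbk}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\D}{\mathcal D}
\newcommand{\PP}{\mathbf{\Pi}}
\newcommand{\act}[2]{{}^{#1}#2}

\title{Calabi-Yau duality for skew group algebras by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16E45; 16S35; 16E40; 16G20}
\keywords{Calabi-Yau algebras; skew group algebras; Calabi-Yau
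  completions; Ginzburg algebras}

\begin{document}

\begin{abstract}
  Let $G$ be a finite group of order invertible in the ground field,
  acting on a differential graded algebra $A$. Le Meur proved that
  $A*G$ is Calabi-Yau when $A$ is equivariantly Calabi-Yau. This
  article gives a short proof of that theorem. The bimodule $A*G$ is
  the invariant part of an induced bimodule, and the evaluation
  pairing between induced bimodules is perfect and invariant. The same
  pairing gives short proofs of his descriptions of the skew group
  algebras of deformed Calabi-Yau completions and of Ginzburg dg
  algebras.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $\kk$ be a field and $d$ an integer. A differential graded (dg)
$\kk$-algebra $A$ is \emph{homologically smooth} if it is perfect over
$A^e=A\otimes A^{\mathrm{op}}$. Following Ginzburg (\cite{G}), it is
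\emph{$d$-Calabi-Yau} if, in addition,
\[
\Sigma^d\RHom_{A^e}(A,A^e)\simeq A\quad\text{in the derived category }\D(A^e)\,.
\]
Skew group algebras are a main source of examples, starting with
$\mathbb C[x_1,\ldots,x_d]*G$ for a finite subgroup $G$ of
$\mathrm{SL}_d(\mathbb C)$.

For ordinary algebras, Farinati (\cite{F}) computed the dualising
bimodule of a smash product by means of the spectral sequences of
\c Stefan (\cite{S}). The Koszul case and the connected graded case
were studied in \cite{WZ} and \cite{RRZ}. For arbitrary dg algebras,
Le Meur (\cite{LM}) proved that $A*G$ is $d$-Calabi-Yau when the
isomorphism above is $G$-equivariant and the order of $G$ is
invertible. He later treated actions of Hopf algebras (\cite{LM2}),
and Wu (\cite{W}) built on the lemmas of \cite{LM} to treat relative
Calabi-Yau completions.

The proof in \cite{LM} changes rings in two stages, through a dg
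algebra $\Delta$ lying between $A^e$ and $(A*G)^e$. It establishes
successively
\begin{itemize}
\item freeness, splitting and cofibrancy properties of the two stages
  (Lemma 3.1.1 there),
\item the smoothness of $A*G$, by showing first that $A$ is perfect
  over $\Delta$ (Proposition 3.2.1),
\item the compatibility of duality with the second stage, by
  constructing a comparison map and its inverse, both given by sums
  over $G$ (Proposition 3.3.2).
\end{itemize}

The present article extends scalars once, from $A^e$ to $(A*G)^e$, and
then takes invariants. This extension is free of finite rank, so it
commutes with duality for a trivial reason. The bimodule $A*G$ is then
cut out by an idempotent which is self-adjoint for the duality, and
checking this takes one line. Smoothness comes with the construction,
no inverse map has to be found, and $\Delta$ serves only to express the
hypothesis.

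The ingredients are classical. The splitting of
$(A*G)\otimes_A(A*G)\to A*G$ is the usual separability of $A*G$ over
$A$ (see \cite{RR}). Extension of scalars is used to compute bimodule
duals of localisations in \cite[Section 1]{F} and
\cite[Proposition 3.10]{K}. Averaging is used to compare the
Hochschild (co)homology of $A$ and $A*G$ in \cite[Sections 2 and
3]{F}. The statements proved below are due to Le Meur, and the
contribution of this article is the shorter argument. No result of
\cite{LM} is used.

\section{Main results and structure of the article}

The following data are fixed for the whole text.

\begin{setting}\label{setting}
  $A$ is a dg algebra over a field $\kk$, and $G$ is a finite group
  acting on $A$ by dg automorphisms $a\mapsto\act ga$. The order $|G|$
  is invertible in $\kk$. The skew group dg algebra $A*G$ is denoted
  by $\Lambda$, and $d$ is an integer.
\end{setting}

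Write $\Delta$ for the dg subalgebra
$\bigoplus_{g\in G}Ag\otimes Ag^{-1}$ of $\Lambda^e$. Its dg modules
are the $G$-equivariant dg $A$-bimodules, and both $A$ and
$\RHom_{A^e}(A,A^e)$ are objects of $\D(\Delta)$ (see
subsection~\ref{sec:skew}). The main theorem of \cite{LM} reads as
follows.

\begin{THM}[{\cite[Theorem 3.4.1]{LM}}]\label{A}
  In Setting~\ref{setting}, suppose that $A$ is homologically smooth
  and that $\Sigma^d\RHom_{A^e}(A,A^e)$ is isomorphic to $A$ in
  $\D(\Delta)$. Then both $A$ and $\Lambda$ are $d$-Calabi-Yau.
\end{THM}

The second theorem concerns Keller's deformed Calabi-Yau completions
$\PP_d(A,c)$, where $c$ is a Hochschild homology class. The undeformed
completion $\PP_d(A)$ is the case $c=0$.

\begin{THM}[{\cite[Theorem 3.5.4]{LM}}]\label{B}
  In Setting~\ref{setting}, suppose that $A$ is homologically smooth.
  Then so is $\Lambda$. Let $c\in\HH_{d-2}(A)^G$ have image
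  $\overline c$ in $\HH_{d-2}(\Lambda)$. For suitable resolutions and
  representatives, $G$ acts on $\PP_d(A,c)$ by dg automorphisms and
  the dg algebras $\PP_d(A,c)*G$ and $\PP_d(\Lambda,\overline c)$ are
  isomorphic.
\end{THM}

Section~\ref{sec:not} fixes the conventions. The complete proof of
Theorem~\ref{A} occupies subsections~\ref{sec:av} and \ref{sec:main}.
The rest of the text is not needed for it:
subsection~\ref{sec:compl} proves Theorem~\ref{B}, and
section~\ref{sec:ginz} applies that theorem to quivers with invariant
potentials.

\section{Definitions and notation}\label{sec:not}

\subsection{Bimodules}

Let $R$ be a dg algebra. A dg $R$-bimodule $M$ is regarded both as a
left and as a right dg $R^e$-module, by $(a\otimes b)\cdot m=\pm amb$
and $m\cdot(a\otimes b)=\pm bma$, with Koszul signs. Its \emph{dual} is
\[
M^\vee=\Hom_{R^e}(M,R^e)\,,
\]
formed with the right structures. It is a left dg $R^e$-module by
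$(rf)(m)=rf(m)$, and hence a dg $R$-bimodule.

A dg module is \emph{cofibrant} if it is a direct summand of a
semi-free one (see \cite{K94}). Extension of scalars and passage to a
direct summand both preserve cofibrant modules, and both preserve
perfect cofibrant modules. If $P\to R$ is a cofibrant resolution over
$R^e$, then $\RHom_{R^e}(R,R^e)=P^\vee$.

\subsection{Skew group algebras}\label{sec:skew}

The dg algebra $\Lambda$ contains $A$, and it contains $G$ as a group
of cycles of degree $0$. One has $gag^{-1}=\act ga$ and
$\Lambda=\bigoplus_g Ag=\bigoplus_g gA$. Put
\[
\gamma_g=g\otimes g^{-1}\in\Lambda^e\,.
\]
Then $\gamma_g\gamma_h=\gamma_{gh}$, conjugation by $\gamma_g$ is the
diagonal action of $g$ on $A^e$, and
$\Delta=\bigoplus_g\gamma_gA^e$.

A dg $A$-bimodule $M$ is \emph{equivariant} if $G$ acts on the complex
$M$ in such a way that $\act g{(amb)}=\act ga\,\act gm\,\act gb$. The
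rule $\act gm=m\cdot\gamma_g^{-1}$ identifies equivariant bimodules
with right dg $\Delta$-modules. The dual of an equivariant bimodule is
equivariant for the usual action on maps, which is determined by
\begin{equation}\label{eq:dual}
  (\act gf)(\act gm)=\gamma_g\,f(m)\,\gamma_g^{-1}\,.
\end{equation}

An \emph{equivariant resolution} of $M$ is a quasi-isomorphism
$P\to M$ of equivariant bimodules with $P$ cofibrant over $A^e$. Any
cofibrant resolution over $\Delta$ is one, since $\Delta$ is free over
$A^e$. The object $\RHom_{A^e}(A,A^e)$ of $\D(\Delta)$ is by
definition $P^\vee$, for such a resolution $P\to A$. These conventions
agree with those of \cite[Subsection 3.3]{LM}.

\section{The main theorems}

Setting~\ref{setting} is in force in this section.

\subsection{The averaging idempotent}\label{sec:av}

Let $M$ be an equivariant bimodule. The group $G$ acts on
\[
FM=\Lambda\otimes_AM\otimes_A\Lambda\,,\qquad
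g(x\otimes m\otimes y)=xg^{-1}\otimes\act gm\otimes gy\,,
\]
by automorphisms of dg $\Lambda$-bimodules. Define
\[
\pi=\frac1{|G|}\sum_{g\in G}g\,,\qquad M*G=\pi FM\,.
\]
Thus $M*G$ is the invariant part of $FM$ and is a direct summand of
it. Since $\Lambda$ is free over $A$ on either side, $F$ preserves
quasi-isomorphisms, and hence so does its summand $-*G$. The latter
therefore induces a functor $\D(\Delta)\to\D(\Lambda^e)$ commuting
with $\Sigma$. The first two parts of the next lemma justify the
notation.

\begin{lem}\label{key}
  Let $M$ be an equivariant bimodule.
  \begin{enumerate}
  \item The map $M\otimes\kk G\to M*G$,
    $m\otimes g\mapsto\pi(1\otimes m\otimes g)$, is bijective.
  \item Multiplication is an isomorphism of dg $\Lambda$-bimodules
    $\pi FA\to\Lambda$.
  \item There is an isomorphism of dg $\Lambda$-bimodules
    $M^\vee*G\to(M*G)^\vee$.
  \end{enumerate}
\end{lem}

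\begin{proof}
  (1) The group $G$ permutes freely the summands of
  $FM=\bigoplus_{h,k\in G}h\otimes M\otimes k$, and each orbit
  contains exactly one summand with $h=1$.

  (2) The multiplication $FA\to\Lambda$ is $G$-invariant, so it maps
  $\pi(1\otimes a\otimes g)$ to $ag$. Now apply (1).

  (3) Write $F(M^\vee)=\Lambda^e\otimes_{A^e}M^\vee$ and
  $FM=M\otimes_{A^e}\Lambda^e$, and consider the evaluation pairing
  \[
  F(M^\vee)\otimes FM\to\Lambda^e\,,\qquad
  \langle s\otimes f,\,m\otimes t\rangle=s\,f(m)\,t\,.
  \]
  It is perfect. Indeed, $u\mapsto\langle u,-\rangle$ is the canonical
  morphism of left dg $\Lambda^e$-modules
  \[
  \Lambda^e\otimes_{A^e}\Hom_{A^e}(M,A^e)\longrightarrow
  \Hom_{A^e}(M,\Lambda^e)=(FM)^\vee\,,
  \]
  and this is bijective because the right dg $A^e$-module $\Lambda^e$
  is free on the finitely many elements $g\otimes h$.

  The pairing is also invariant. In the present notation,
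  $g(s\otimes f)=s\gamma_g^{-1}\otimes\act gf$ and
  $g(m\otimes t)=\act gm\otimes\gamma_gt$, so that \eqref{eq:dual}
  gives
  \[
  \langle g(s\otimes f),\,g(m\otimes t)\rangle
  =s\gamma_g^{-1}\cdot\gamma_gf(m)\gamma_g^{-1}\cdot\gamma_gt
  =s\,f(m)\,t\,.
  \]
  Hence $\langle\pi u,v\rangle=\langle u,\pi v\rangle$. The
  isomorphism $F(M^\vee)\to(FM)^\vee$ therefore maps $\pi F(M^\vee)$
  onto $\{\varphi\mid\varphi\circ\pi=\varphi\}$, which is
  $(\pi FM)^\vee$.
\end{proof}

\subsection{Main theorem}\label{sec:main}

Theorem~\ref{A} is part (2) of the following statement.

\begin{thm}\label{main}
  Suppose that $A$ is homologically smooth.
  \begin{enumerate}
  \item $\Lambda$ is homologically smooth, and
    $\RHom_{\Lambda^e}(\Lambda,\Lambda^e)\simeq\RHom_{A^e}(A,A^e)*G$
    in $\D(\Lambda^e)$.
  \item If $\Sigma^d\RHom_{A^e}(A,A^e)\simeq A$ in $\D(\Delta)$, then
    both $A$ and $\Lambda$ are $d$-Calabi-Yau.
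  \end{enumerate}
\end{thm}

\begin{proof}
  (1) Let $P\to A$ be an equivariant resolution. Then $P$ is cofibrant
  and perfect over $A^e$. So $FP=P\otimes_{A^e}\Lambda^e$ is cofibrant
  and perfect over $\Lambda^e$, and so is its direct summand $P*G$.
  Moreover, $P*G\to A*G=\Lambda$ is a quasi-isomorphism. Thus
  $\Lambda$ is homologically smooth and, by Lemma~\ref{key},
  \[
  \RHom_{\Lambda^e}(\Lambda,\Lambda^e)=(P*G)^\vee\cong P^\vee*G\,.
  \]

  (2) Forgetting the action of $G$ in the given isomorphism shows that
  $A$ is $d$-Calabi-Yau. Applying $-*G$ to it gives
  \[
  \Sigma^d\RHom_{\Lambda^e}(\Lambda,\Lambda^e)\simeq
  (\Sigma^dP^\vee)*G\simeq A*G=\Lambda\,.\qedhere
  \]
\end{proof}

\subsection{Deformed Calabi-Yau completions}\label{sec:compl}

The construction of \cite[Sections 4 and 5]{K} is as follows. Let $R$
be a homologically smooth dg algebra and let $c\in\HH_{d-2}(R)$. Choose
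cofibrant resolutions $P\to R$ and $\Theta\to P^\vee$, and use the
second one to evaluate elements of $\Theta$ on $P$. Represent $c$ by a
cycle $z=\sum_ip_i\otimes r_i$ of $P\otimes_{R^e}R$. The formula
\[
D_z(\theta)=(-1)^{d\deg(\theta)}\sum_i\theta(p_i)\cdot r_i
\qquad(\theta\in\Theta)
\]
defines a closed bimodule map $\Sigma^{d-1}\Theta\to R$ of degree $1$.
Extend it to a derivation of the tensor dg algebra
$T_R(\Sigma^{d-1}\Theta)$ vanishing on $R$, and add this derivation to
the differential. The result is $\PP_d(R,c)$.

Now take $R=A$ and $c\in\HH_{d-2}(A)^G$. The resolutions $P$ and
$\Theta$ may be chosen equivariant. After averaging, the cycle $z$ may
be chosen invariant for the diagonal action on $P\otimes_{A^e}A$.
Hence Theorem~\ref{B} follows from Theorem~\ref{main} and the next
result.

\begin{thm}\label{compl}
  Suppose that $A$ is homologically smooth, and build $\PP_d(A,c)$
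  from equivariant resolutions $P$, $\Theta$ and an invariant cycle
  $z$. Then $G$ acts on $\PP_d(A,c)$ by dg automorphisms, and
  $\PP_d(A,c)*G$ is isomorphic to a completion
  $\PP_d(\Lambda,\overline c)$ built from $P*G$ and $\Theta*G$.
\end{thm}

\begin{proof}
  Since $z$ is invariant, $D_z$ is equivariant by \eqref{eq:dual}. So
  the diagonal action of $G$ on $T_A(\Sigma^{d-1}\Theta)$ commutes
  with the deformed differential. As in the proof of
  Theorem~\ref{main}, the maps $P*G\to\Lambda$ and
  $\Theta*G\to P^\vee*G\cong(P*G)^\vee$ are cofibrant resolutions.

  For an element $m$ of an equivariant bimodule $M$, put
  $\overline m=\pi(1\otimes m\otimes1)$. The map
  $m\mapsto\overline m$ is a morphism of dg $A$-bimodules, and
  $g\,\overline m=\overline{\act gm}\,g$. By Lemma~\ref{key}\,(1) it
  induces an isomorphism $M\otimes_A\Lambda\to M*G$, whence
  $M^{\otimes_An}\otimes_A\Lambda\cong(M*G)^{\otimes_\Lambda n}$ by
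  induction on $n$. Consequently,
  \begin{equation}\label{eq:tensor}
    T_A(M)*G\to T_\Lambda(M*G)\,,\qquad
    m_1\cdots m_n\,g\mapsto\overline{m_1}\cdots\overline{m_n}\,g
  \end{equation}
  is an isomorphism of dg algebras. Take $M=\Sigma^{d-1}\Theta$.

  It remains to compare the deformations. Write
  $z=\sum_ip_i\otimes a_i$. The map $p\mapsto\overline p$ lifts the
  inclusion $A\to\Lambda$, so
  $\overline z=\sum_i\overline{p_i}\otimes a_i$ represents
  $\overline c$. Let $\theta\in\Theta$. Since $\pi$ is a self-adjoint
  idempotent for the pairing and $\gamma_g\cdot a=\act ga$,
  \[
  \sum_i\overline\theta(\overline{p_i})\cdot a_i
  =\sum_i\langle1\otimes\theta,\,\pi(p_i\otimes1)\rangle\cdot a_i
  =\frac1{|G|}\sum_{g,i}\theta(\act g{p_i})\cdot\act g{a_i}
  =\sum_i\theta(p_i)\cdot a_i\,,
  \]
  the last equality being the invariance of $z$. Thus
  $D_{\overline z}(\overline\theta)=D_z(\theta)$. The two deformed
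  differentials therefore correspond under \eqref{eq:tensor} on a set
  of generators, and hence everywhere.
\end{proof}

\begin{rem}
  By \cite[Theorem 4.8]{K}, the completion $\PP_d(R)$ of a
  homologically smooth $R$ is $d$-Calabi-Yau. Hence so is
  $\PP_d(A)*G$. If $c$ lifts to negative cyclic homology, then so does
  $\overline c$, by functoriality. As in \cite{LM}, the Calabi-Yau
  property of $\PP_d(A,c)*G$ is then an instance, for $R=\Lambda$, of
  Yeung's theorem (\cite{Y}) that deforming by a class with such a
  lift gives a $d$-Calabi-Yau algebra. That theorem is neither
  reproved nor used here. It is stated in \cite{Ke} for finitely
  cellular $R$, and it is quoted in \cite{LM} for all homologically
  smooth $R$.
\end{rem}

\section{Application to Ginzburg dg algebras}\label{sec:ginz}

\subsection{Ginzburg dg algebras as completions}

Let $Q$ be a finite graded quiver. Write $\kk Q=T_E(V)$, where $E$ is
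spanned by the vertices and $V$ by the arrows. A \emph{potential} is
an element $W$ of cohomological degree $3-d$ in the quotient of
$\kk Q$ by the span of the graded commutators. It has a Connes
boundary $BW\in\HH_{d-2}(\kk Q)$.

The following facts are taken from \cite[Section 3.1]{L} and
\cite[Section 6 and Appendix]{K}. The cone $P_Q$ of
\[
\kk Q\otimes_EV\otimes_E\kk Q\to\kk Q\otimes_E\kk Q\,,\qquad
1\otimes v\otimes1\mapsto v\otimes1-1\otimes v
\]
is a cofibrant resolution of $\kk Q$, and $P_Q^\vee$ is cofibrant. The
class $BW$ is represented by the cycle $z_W$ in the summand
$\Sigma V\otimes_{E^e}\kk Q$ of $P_Q\otimes_{\kk Q^e}\kk Q$ which is
obtained from $W$ by the rule
\begin{equation}\label{eq:cyc}
  v_1\cdots v_n\mapsto\sum_i\pm\,v_i\otimes v_{i+1}\cdots v_nv_1\cdots v_{i-1}
  \qquad(v_1,\ldots,v_n\in V)\,,
\end{equation}
with Koszul signs. The completion $\PP_d(\kk Q,BW)$ built from $P_Q$,
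$P_Q^\vee$ and $z_W$ is the \emph{Ginzburg dg algebra}
$\mathcal A(Q,W)$, and it is $d$-Calabi-Yau. This description is used
here as the definition, which fixes all signs.

\subsection{Skew group algebras of Ginzburg dg algebras}

Take $A=\kk Q$ in Setting~\ref{setting}. Suppose that $G$ permutes the
vertices, stabilises $V$ and fixes $W$.

\begin{cor}[{\cite[Corollary 4.4.3]{LM}}]
  The action of $G$ extends to an action on $\mathcal A(Q,W)$ by dg
  automorphisms. Let $Q'$ be a finite graded quiver, and let
  $j\colon\kk Q'\to\Lambda$ be a morphism of graded algebras, not
  necessarily unital, along which restriction is an equivalence of
  module categories. Then there is a potential $W'$ on $Q'$ such that
  $j$ extends to a morphism of dg algebras
  \[
  \mathcal A(Q',W')\to\mathcal A(Q,W)*G
  \]
  along which restriction is an equivalence of derived categories.
\end{cor}

\begin{proof}
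  The resolution $P_Q$ is equivariant. The rule \eqref{eq:cyc} does
  not involve a basis of $V$, so $z_W$ is invariant. By
  Theorem~\ref{compl}, the group $G$ acts on $\mathcal A(Q,W)$, and
  $\Gamma=\mathcal A(Q,W)*G$ is the completion of $\Lambda$ defined by
  the cycle $\overline{z_W}$.

  Put $\varepsilon=j(1)$. The hypothesis on $j$ means that
  $\Lambda\varepsilon\Lambda=\Lambda$ and that $j$ identifies $\kk Q'$
  with $R=\varepsilon\Lambda\varepsilon$. By Morita theory,
  $X\mapsto\varepsilon X\varepsilon$ is an equivalence from dg
  $\Lambda$-bimodules to dg $R$-bimodules. It preserves cofibrant
  resolutions and commutes with tensor products and with duals, and
  the inclusion induces an isomorphism
  $\varepsilon X\varepsilon\otimes_{R^e}R\cong X\otimes_{\Lambda^e}\Lambda$.
  Hence $\overline{z_W}$ comes from a cycle $z'$ of
  $\varepsilon(P_Q*G)\varepsilon\otimes_{R^e}R$, and
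  $\varepsilon\Gamma\varepsilon$ is the completion of $R$ defined by
  $z'$. Let $W'$ correspond to the class of $W$ under the Morita
  isomorphism $R/[R,R]\cong\Lambda/[\Lambda,\Lambda]$. By naturality
  of $B$, the cycle $z'$ represents $BW'$.

  Thus $\mathcal A(Q',W')$ and $\varepsilon\Gamma\varepsilon$ are
  completions of $R$ for the same class. Write them as $T_R(M)$
  deformed by $D$ and $T_R(N)$ deformed by $D'$, respectively. There
  are then a homotopy equivalence $h\colon M\to N$ and a bimodule map
  $s\colon M\to R$ of degree $0$ with $D-D'h=-s\,d_M$ (recall that
  $d_R=0$). The assignment $m\mapsto h(m)+s(m)$ extends the identity
  of $R$ to a morphism of dg algebras
  $\mathcal A(Q',W')\to\varepsilon\Gamma\varepsilon$. It is a
  quasi-isomorphism, because it induces $T_R(h)$ on the graded
  objects for the filtrations by tensor length.

  Finally, since $\Lambda\varepsilon\Lambda=\Lambda$, the dg module
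  $\Gamma$ is a direct summand of a finite sum of shifts of
  $\varepsilon\Gamma$. So $\varepsilon\Gamma$ is a compact generator
  of $\D(\Gamma)$, and $X\mapsto X\varepsilon$ is an equivalence
  $\D(\Gamma)\to\D(\varepsilon\Gamma\varepsilon)$.
\end{proof}

Whenever such a $j$ exists, $\mathcal A(Q,W)*G$ is $d$-Calabi-Yau,
because this property is invariant under derived Morita equivalence
(\cite[Proposition 3.10]{K}). It exists when $\kk$ is algebraically
closed, since $\Lambda$ is the tensor algebra of $V*G$ over the
semisimple algebra $E*G$. The quiver $Q'$ is described in \cite{De}.

\end{document}
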